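\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\pa}{\partial_\alpha}
\newcommand{\pb}{\partial_\beta}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[DKG with white noise data]{Global well-posedness of the 1D Dirac-Klein-Gordon system with white noise data}
\author{Claude}
\date{Autonomous unpublished manuscript}

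\begin{document}

\begin{abstract}
We show that the Dirac-Klein-Gordon system on $\R^{1+1}$ almost surely has a global solution when the initial spinor is white noise and the initial scalar field is Brownian or smoother. No smallness or renormalization is needed. These data lie just outside the range $s>-1/2$ in which the system is locally well-posed in Sobolev spaces, whereas the known global theory requires $s>-1/6$. The proof is pathwise and uses no invariant measure. It also gives global well-posedness in the H\"older spaces $C^s\times C^{s+1}\times C^s$ for every $s>-1/2$, and almost sure global existence for randomized $H^s$ data in the same range of $s$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global solutions with very rough data of the Dirac-Klein-Gordon system (DKG) on $\R^{1+1}$,
\begin{equation}\label{DKG}
\left\{\begin{aligned}
&\bigl(-i(\gamma^0\partial_t+\gamma^1\partial_x)+M\bigr)\psi=\phi\psi,\\
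&(\partial_t^2-\partial_x^2+m^2)\phi=\langle\gamma^0\psi,\psi\rangle_{\C^2},
\end{aligned}\right.
\qquad (\psi,\phi,\partial_t\phi)|_{t=0}=(\psi_0,\phi_0,\phi_1).
\end{equation}
The spinor $\psi=(u,v)$ takes values in $\C^2$, the field $\phi$ is real, the masses $M,m\ge0$ are arbitrary, and
\[
\gamma^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma^1=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]

The energy of \eqref{DKG} has no sign, and the global theory rests on the conserved charge $\norm{\psi(t)}_{L^2}^2$. How far below $L^2$ this conservation law can be made to work has been studied since the paper of Selberg \cite{Sel}, who used the high-low method of Bourgain \cite{Bo}. Tesfahun \cite{Tes} and Candy \cite{Can} went further with the $I$-method. Table \ref{tab} lists the main results on global well-posedness (GWP).

\begin{table}[h]
\caption{GWP of \eqref{DKG} in $H^s\times H^r\times H^{r-1}$.}\label{tab}
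\def\arraystretch{1.25}
\begin{tabular}{|l|c|c|}
\hline
& $s$ & $r$\\ \hline\hline
Chadam \cite{Cha}, 1973 & $1$ & $1$\\ \hline
Bournaveas \cite{Bou}, 2000 & $0$ & $1$\\ \hline
Selberg \cite{Sel}, 2007 & $(-1/8,0)$ & $(-s+\sqrt{s^2-s},\,1+s]$\\ \hline
Tesfahun \cite{Tes}, 2009 & $(-1/8,0)$ & $(s+\sqrt{s^2-s},\,1+s]$\\ \hline
Machihara et al.\ \cite{MNT}, 2010 & $[0,\infty)$ & $[s,1+s]$\\ \hline
Candy \cite{Can}, 2013 & $(-1/6,0)$ & see Theorem \ref{thm-candy}\\ \hline
\end{tabular}
\end{table}

The lowest regularity in the table is the following.

\begin{theorem}[Candy \cite{Can}]\label{thm-candy}
DKG is globally well-posed in $H^s\times H^r\times H^{r-1}$ if
\[
-\tfrac16<s<0,\qquad s-\tfrac14+\sqrt{(s-\tfrac14)^2-s}<r\le1+s.
\]
\end{theorem}

The local theory reaches much lower.

\begin{theorem}[Machihara, Nakanishi and Tsugawa \cite{MNT}]\label{thm-mnt}
DKG is locally well-posed in $H^s\times H^r\times H^{r-1}$ if $s>-\frac12$ and $|s|\le r\le1+s$.
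\end{theorem}

Outside this region the problem is ill-posed; the classification was completed by Machihara and Okamoto \cite{MO}, who treated the corner $(s,r)=(-\frac12,\frac12)$.

The natural random data for \eqref{DKG} lie just beyond that corner. The Gaussian measure associated with the charge and the free Klein-Gordon energy is formally
\begin{equation}\label{gauss}
\exp\Bigl(-\int|\psi_0|^2+\tfrac12\bigl(\phi_1^2+(\phi_0')^2+m^2\phi_0^2\bigr)\,dx\Bigr)\,d\psi_0\,d\phi_0\,d\phi_1 .
\end{equation}
Under it $\psi_0$ and $\phi_1$ are white noises and, for $m>0$, $\phi_0$ is an Ornstein-Uhlenbeck process. Such data belong to $H^s_\loc\times H^r_\loc\times H^{r-1}_\loc$ only for $s<-\frac12$ and $r<\frac12$, so the product $\phi\psi$ has no classical meaning. We prove that they nevertheless have global solutions. Below, $C^s=B^s_{\infty,\infty}$.

\begin{theorem}\label{mainthm}
Let $\zeta$ be an $\R^6$-valued white noise on $\R$. The following holds on an event of probability one. Suppose that
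\begin{equation}\label{data}
(\re u_0,\ \im u_0,\ \re v_0,\ \im v_0,\ \phi_0',\ \phi_1)=A\zeta+\eta,
\end{equation}
where $A$ is any constant real matrix and $\eta$ is any element of $C^s_\loc+L^2_\loc$ for some $s>-\frac12$. Let $\rho\in C_c^\infty(\R)$ be even with $\int\rho=1$, and let $(\psi^\lambda,\phi^\lambda)$ be the global smooth solution of \eqref{DKG} whose data are the convolutions of $(\psi_0,\phi_0,\phi_1)$ with $\rho_\lambda=\lambda^{-1}\rho(\cdot/\lambda)$. Then, as $\lambda\to0$, $(\psi^\lambda,\phi^\lambda)$ converges in
\[
C(\R;C^{\nu-1}_\loc)\times C^\nu_\loc(\R^{1+1})\qquad\text{for every }\nu<\tfrac12 .
\]
The limit $(\psi,\phi)$ is independent of $\rho$ and depends continuously on $\eta$ and $\phi_0(0)$. The difference $\psi(t,x)-(u_0(x-t),v_0(x+t))$ is a continuous function on $\R^{1+1}$. The nonlinear terms of \eqref{DKG} converge as distributions, and with these limits $(\psi,\phi)$ solves \eqref{DKG}.
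\end{theorem}

The theorem covers \eqref{gauss}, since there $\phi_0'$ is white noise plus a continuous function. It also covers a white noise spinor with a deterministic field of finite energy. The case $A=0$ involves no probability, and it carries the global theory down to the threshold of Theorem \ref{thm-mnt} for data which do not concentrate.

\begin{corollary}\label{cor}
Let $-\frac12<s<0$.
\begin{enumerate}
\item[(a)] For all data in $C^s_\loc\times C^{s+1}_\loc\times C^s_\loc$, the global solution $(\psi,\phi,\partial_t\phi)$ of Theorem \ref{mainthm} is bounded in this space on bounded time intervals.
\item[(b)] Let $\frac12<r\le1+s$. Suppose that the data belong to $H^s\times H^r\times H^{r-1}$, and to $C^{s'}_\loc\times C^{s'+1}_\loc\times C^{s'}_\loc$ for some $s'>-\frac12$. Then the global solution extends the local solution of Theorem \ref{thm-mnt}, and it is bounded in $H^s\times H^r\times H^{r-1}$ on bounded time intervals. This applies almost surely to the Wiener randomization of any data in $H^s\times H^r\times H^{r-1}$.
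\end{enumerate}
\end{corollary}

\begin{remark}
Our proof uses in an essential way that the charge at each frequency is spread out in space. We make no claim about arbitrary $H^s$ data with $-\frac12<s\le-\frac16$.
\end{remark}

Global flows with white noise data are known for KdV \cite{QV,KMV}; see also the recent preprint \cite{NLS} on the cubic Schr\"odinger equation. Closer to our setting are wave maps on $\R^{1+1}$ with Brownian data. For these, Bringmann, L\"uhrmann and Staffilani \cite{BLS} developed a local theory in null coordinates, and global results were obtained in \cite{BJ,Bri}. In all of those problems there is an invariant probability measure. We know of none for DKG at this regularity. A stochastically forced DKG system was solved in the charge class by Dinvay and Selberg \cite{DS}.

Let us describe the method. A field of size $\Lambda$ acts strongly on the frequencies below $\Lambda$. For data of regularity $s$ these frequencies carry a charge of about $\Lambda^{-2s}$, and a charge $Q$ can produce a field of size $Q$ in unit time. White noise is thus exactly the borderline case, and an argument that loses any power of $\Lambda$ must fail. In particular we cannot iterate the local theory, whose time step is a negative power of $\Lambda$. We use instead the flux form of charge conservation, a classical tool for DKG (see \cite{Bou}), whose constants do not depend on the field at all.

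The main new point is Lemma \ref{lem-dec}. A wave of frequency $N\gg\Lambda$ moves like a fast particle of mass $\Lambda$, and so it should drift from its null line by at most about $\Lambda^2/N^2$. We prove this, up to an error that can be added to the low frequency charge, using only an $L^2$ modulus of continuity of the field. The charge of such a wave therefore stays spread out, and the field it generates can be estimated sharply. What remains is a logarithmic divergence in the sum over frequencies, which we absorb by working on small null squares.

Several ingredients are borrowed. The splitting of the data goes back to \cite{Bo,Sel}, and to Colliander and Oh \cite{CO} for random data. A pathwise global argument with logarithmic losses was given for a stochastic wave equation by Gubinelli, Koch, Oh and Tolomeo \cite{GKOT}. The very high frequencies are treated with the controlled rough path estimate of Gubinelli \cite{Gub}, applied along null lines; see \cite{FH} for this theory and \cite{HW} for its use in a space variable.

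Section \ref{s2} introduces null coordinates and a deterministic class of admissible data. Section \ref{s3} contains the linear and bilinear estimates and shows that white noise is admissible. In Section \ref{s4} we state the a priori bound, a local theorem and two key lemmas. From these we deduce the main results in Section \ref{s5}. The two lemmas are proved in Sections \ref{s6} and \ref{s7}, and the local theorem in Section \ref{s8}.

\section{Preliminaries}\label{s2}

\subsection{Notation and definitions}
We fix a time $T\ge1$. Constants in $\lesssim$ may depend on $M$, $m$, $T$ and on the parameters $R,\kappa,\nu$ introduced below. They never depend on the particular solution or on the small parameter $\eps$. The letters $N,N',L$ denote dyadic numbers $1,2,4,\dots$. The Littlewood-Paley projections $P_N$ have smooth, even, real symbols, supported in $N/2\le|k|\le2N$ when $N\ge2$. Data are called \emph{smooth} if they are bounded together with all their derivatives.

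We use the null coordinates $\alpha=(t+x)/2$ and $\beta=(t-x)/2$, so that $t=\alpha+\beta$. We write $\Delta_hY(\alpha,\beta)=Y(\alpha,\beta)-Y(\alpha,\beta-h)$. On a region $Q$ we set
\begin{gather*}
\norm{Y}_+=\norm{Y}_{L^\infty_\alpha L^2_\beta},\qquad \norm{Y}_-=\norm{Y}_{L^\infty_\beta L^2_\alpha},\\
\norm{(u,v)}_{E(Q)}=\norm u_++\norm v_-,\qquad
\norm{(F,G)}_{E'(Q)}=\norm F_{L^1_\alpha L^2_\beta}+\norm G_{L^1_\beta L^2_\alpha}.
\end{gather*}
For a point $P=(\alpha_1,\beta_1)$ we put $t_P=\alpha_1+\beta_1$ and $\mathcal T_P=\{t\ge0,\ \alpha\le\alpha_1,\ \beta\le\beta_1\}$.

\subsection{Null coordinates and the charge identity}
With $\varphi=\phi-M$, the system becomes
\begin{equation}\label{null}
\pa u=i\varphi v,\qquad \pb v=i\varphi u,\qquad \pa\pb\varphi=2\re(u\bar v)-m^2\phi .
\end{equation}
The free spinor is $(f(\beta),g(\alpha))=(u_0(-2\beta),v_0(2\alpha))$, and we put
\[
\tilde u=u-f,\qquad \tilde v=v-g,\qquad f_N=P_Nf,\qquad g_N=P_Ng .
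\]
The map $(u,v,\phi)(t,x)\mapsto(v,u,\phi)(t,-x)$ preserves \eqref{null} and exchanges $\alpha$ with $\beta$. We call the statement it produces from a given one the \emph{mirror image}. The time reversal $(u,v,\phi)(t,x)\mapsto(\bar v,\bar u,\phi)(-t,x)$ also preserves \eqref{null}.

If $\varphi$ is any real function and
\begin{equation}\label{lin}
\pa u=i\varphi v+F,\qquad \pb v=i\varphi u+G,
\end{equation}
then we have the charge identity
\begin{equation}\label{charge}
\pa|u|^2+\pb|v|^2=2\re(F\bar u+G\bar v).
\end{equation}
Smooth data give global solutions, all of whose derivatives are bounded on time slabs \cite{Cha}. Indeed, \eqref{charge} bounds $\iint_{\mathcal T_P}|uv|$, and Gronwall's inequality then bounds $\phi$, $\psi$ and their derivatives in turn.

\subsection{Admissible data}
Let $\xi(\alpha)$ be the vector on the left of \eqref{data}, evaluated at $x=2\alpha$, and let $W$ be a primitive of $\xi$. Put $\xi_N=P_N\xi$ and $W_N=P_NW$. Fix $0<\kappa\le\frac14$. We call a vector-valued $\xi$ \emph{$R$-admissible} if
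\begin{alignat}{2}
&\int_J|\xi_N|^2\le R^2\bigl(N|J|+\log2N\bigr)&\quad&\text{for all $N$ and all intervals $J$},\label{A1}\\
&\Bigl|\int_JW_N\otimes\xi_{N'}\Bigr|\le R^2N^{-\kappa}&&\text{for }|J|\le1,\ \ N,N'\ge2,\ \ \tfrac14\le N'/N\le4 .\label{A2}
\end{alignat}
Both symmetries above preserve these conditions. From \eqref{A1} and the frequency localization,
\begin{equation}\label{bern}
\norm{\xi_N}_\infty\lesssim(N\log2N)^{1/2},\qquad \norm{W_N}_\infty\lesssim(N^{-1}\log2N)^{1/2}\quad(N\ge2),
\end{equation}
and, for $0<h\le1$,
\begin{equation}\label{incW}
\begin{split}
\norm{W(\cdot+h)-W}_{L^2(J)}&\lesssim\sum_N\min(h,N^{-1})\bigl(N|J|+\log 2N\bigr)^{1/2}\\
&\lesssim(|J|h)^{1/2}+h\log^{3/2}(2/h).
\end{split}
\end{equation}

\section{Linear and bilinear estimates}\label{s3}

\subsection{Linear estimates}
When a rectangle in the $(\alpha,\beta)$-plane is tiled by equal squares, a \emph{row} is the set of squares whose top corners have a given value of $t$.

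\begin{lemma}\label{lem-energy}
Let $(u,v)$ solve \eqref{lin} in a rectangle $Q$, with $\varphi$ real and bounded. Let $D$ be the $L^2$ norm of $u$ on the side where $\alpha$ is least, plus that of $v$ on the side where $\beta$ is least. With an absolute constant $C$:
\begin{enumerate}
\item[(a)] $\norm{(u,v)}_{E(Q)}\le C\bigl(D+\norm{(F,G)}_{E'(Q)}\bigr)$. The same holds for $Q=\mathcal T_P$, with $D$ the $L^2$ norm of $(u,v)$ on the base.
\item[(b)] If $Q$ is tiled by equal squares, then for every row $\mathsf r$,
\[
\Bigl(\sum_{\Box\in\mathsf r}\norm{(u,v)}_{E(\Box)}^2\Bigr)^{1/2}\le CD+C\sum_{\mathsf r'}\Bigl(\sum_{\Box\in\mathsf r'}\norm{(F,G)}^2_{E'(\Box)}\Bigr)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Integrate \eqref{charge} over the part of $Q$ in the past of a point. This gives $\norm{(u,v)}_E^2\le CD^2+C\norm{(u,v)}_E\norm{(F,G)}_{E'}$, and (a) follows.

For (b), suppose first that $F=G=0$. The incoming sides of the squares of a row form a staircase, and by \eqref{charge} the total charge crossing it is at most $D^2$. Now apply (a) in each square. By linearity it remains to treat the case where $D=0$ and the source is supported in a single row. The solution then vanishes in the earlier rows, is estimated square by square in that row by (a), and evolves without source afterwards.
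\end{proof}

\begin{lemma}\label{lem-sup}
Let $(u,v)$ solve \eqref{lin} with $F=G=0$ in a slab $0\le t\le t_+\le T$, and let $(f,g)$ be its free part. Suppose that $|\varphi|\le\Lambda$, where $\Lambda\ge1$, and that the integrals $\int\varphi f\,d\beta$ and $\int\varphi g\,d\alpha$ over null segments in the slab are bounded by $\cR$. Then $|u-f|+|v-g|\lesssim\Lambda^2\cR$.
\end{lemma}

\begin{proof}
The pair $\bigl(u-f-i\int_{-\beta}^\alpha\varphi g,\ v-g-i\int_{-\alpha}^\beta\varphi f\bigr)$ solves \eqref{lin} with zero data and with sources bounded by $\Lambda\cR$. By Lemma \ref{lem-energy}(a) its $E(\mathcal T_P)$ norm is $\lesssim\Lambda\cR$. Integrating the equations once more along null lines gives the pointwise bound.
\end{proof}

\subsection{Bilinear estimates}
Fix $\frac13<\nu<\frac12$. For smooth paths $X,Y$ put
\[
[X]=\sup\frac{|X_b-X_a|}{|b-a|^\nu},\qquad
[X,Y]=\sup\frac{\bigl|\int_a^b(X-X_a)\otimes dY\bigr|}{|b-a|^{2\nu}},
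\]
where the suprema are over $0<|b-a|\le1$. We say that $X$ is \emph{bounded as a rough path} if $[X]+[X,X]\lesssim1$.

\begin{lemma}\label{lem-area}
There is $\delta=\delta(\nu,\kappa)\in(0,1)$ such that, for smooth $R$-admissible $\xi$,
\[
[W_N]\lesssim N^{-\delta},\qquad [W_N,W_{N'}]\lesssim\max(N,N')^{-3\delta}.
\]
Hence $W$, $(W,W_N)$ and $(W,L^\delta W_{>L})$ are bounded as rough paths, uniformly in $N$ and $L$. Here $W_{>L}=\sum_{N>L}W_N$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{bern}. Let $\underline N$ and $\overline N$ be the smaller and the larger of $N,N'$; we may assume $\overline N\ge2$. Let $Z=\int_a^b(W_N-W_N(a))\otimes dW_{N'}$. After an integration by parts if $N<N'$, \eqref{bern} gives
\[
|Z|\lesssim|b-a|\,(\underline N/\overline N)^{1/2}\log2\overline N .
\]
This suffices if $\underline N=1$. If $\underline N\ge2$, we also have $|Z|\lesssim\overline N^{-\kappa}$. For $\overline N\le4\underline N$ this follows from \eqref{A2} and \eqref{bern}. For $\overline N\ge8\underline N$ it follows from \eqref{bern}, because $W_N\otimes\xi_{N'}$ then has frequencies of size $\overline N$, so that its integral over any interval is $\lesssim\overline N^{-1}\norm{W_N}_\infty\norm{\xi_{N'}}_\infty$. Take the geometric mean of the two bounds with weights $2\nu$ and $1-2\nu$.
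\end{proof}

Given $X$ and $0<h_*\le1$, define for a function $Y$ on an interval
\[
\norm Y_*=\sup_{0<|b-a|\le h_*}\Bigl(\frac{|Y_b-Y_a|}{|b-a|^\nu}+\frac{\bigl|\int_a^b(Y-Y_a)\otimes dX\bigr|}{|b-a|^{2\nu}}\Bigr).
\]
Cutting an interval $J$ with $|J|\le T+1$ into pieces of length at most $h_*$, we get
\begin{equation}\label{int}
\Bigl|\int_JY\otimes dX\Bigr|\lesssim h_*^{\nu-1}\sup|Y|+h_*^{2\nu-1}\norm Y_*\qquad\text{if }[X]\lesssim1 .
\end{equation}
The next lemma is Gubinelli's estimate \cite{Gub} in the form we need.

\begin{lemma}\label{lem-sew}
Let $X$ be bounded as a rough path, and let $\dot Y=Z\dot X+w$ with all functions smooth. Then, with a constant independent of $h_*$,
\[
\norm Y_*\lesssim\sup|Z|+h_*^\nu\norm Z_*+h_*^{1-\nu}\sup|w| .
\]
\end{lemma}

\begin{proof}
Let $H=\norm Z_*+h_*^{1-2\nu}\sup|w|$. For $|b-a|\le h_*$,
\begin{equation}\label{rem}
|Y_b-Y_a-Z_a(X_b-X_a)|\le H|b-a|^{2\nu}.
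\end{equation}
Put $D_{ab}=\int_a^b\bigl(Y-Y_a-Z_a(X-X_a)\bigr)\otimes dX$. If $c$ is the midpoint of $[a,b]$, then $D_{ab}-D_{ac}-D_{cb}$ equals
\[
\bigl(Y_c-Y_a-Z_a(X_c-X_a)\bigr)\otimes(X_b-X_c)+(Z_c-Z_a)\int_c^b(X-X_c)\otimes dX,
\]
which is $O(H|b-a|^{3\nu})$. By smoothness, the sum of $D$ over the $n$-th dyadic partition of $[a,b]$ tends to zero. Since $3\nu>1$, repeated bisection gives $|D_{ab}|\lesssim H|b-a|^{3\nu}$. Together with \eqref{rem} this proves the lemma.
\end{proof}

Probability enters the proof of Theorem \ref{mainthm} only through the following lemma.

\begin{lemma}\label{lem-noise}
Let $\zeta$ be a periodic white noise. Almost surely the following holds. Let $\xi=A\zeta+\eta$, where $A$ is a real matrix of any size and $\eta\in C^s_\loc+L^2_\loc$ is periodic with $-\frac12<s<0$. Let $\kappa=\min(\frac14,s+\frac12)$. Then there is $R$, depending only on $\zeta$, $|A|$ and the norm of $\eta$, such that the pair $(\rho*\xi,\rho'*\xi)$ is $R\max(\norm\rho_1,\norm{\rho'}_1)$-admissible for all even $\rho,\rho'\in C_c^\infty$.
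\end{lemma}

\begin{proof}
Let $\ell_0$ be the period, and let $J$ have endpoints in $N^{-1}\ell_0\mathbb Z$ and length at most $\ell_0$. The variable $\norm{\zeta_N}_{L^2(J)}$ has mean $\lesssim(N|J|)^{1/2}$, and it is a Lipschitz function of $\zeta$ with respect to $L^2$, with constant $O(1)$. By Gaussian concentration it exceeds its mean by $C(\log2N)^{1/2}$ with probability at most $N^{-3}$. There are $O(N^2)$ such intervals modulo the period, so the Borel-Cantelli lemma gives \eqref{A1} for $\zeta$. The function $\eta$ satisfies \eqref{A1}, and also $\norm{\eta_N}_{L^2(J)}\lesssim N^{1/2-\kappa}$ for $|J|\le1$. These bounds are preserved by convolution. By Cauchy-Schwarz they give \eqref{A2} for every term containing a factor $\eta$.

It remains to prove \eqref{A2} for $\xi=\zeta$. Let $N,N'$ be as in \eqref{A2} and put
\[
c(y)=\mathbb E\bigl[W_N(x+y)\otimes\zeta_{N'}(x)\bigr],\qquad
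Z(J,y)=\int_J\bigl(W_N(x+y)\otimes\zeta_{N'}(x)-c(y)\bigr)dx .
\]
The function $c$ is independent of $x$, and it is odd because the symbols of the $P_N$ are even. Each entry of $Z(J,y)$ is a centered quadratic form in $\zeta$ of rank $O(N)$ and operator norm $O(1/N)$. It therefore has variance $O(1/N)$, and exceeds $N^{-1/4}$ with probability $\lesssim\exp(-cN^{1/4})$. Apply this with $y$ and the endpoints of $J$ in a grid of mesh $N^{-3}$. By \eqref{bern}, $Z$ has Lipschitz constant $O(N^2)$ in these parameters. So almost surely $|Z(J,y)|\lesssim N^{-1/4}$ for all $N,N',y$ and all $|J|\le1$. Finally,
\[
\int_J(\rho*W_N)\otimes(\rho'*\zeta_{N'})=\iint\rho(y)\rho'(y')\bigl(Z(J-y',y'-y)+|J|c(y'-y)\bigr)dy\,dy',
\]
and the term with $c$ vanishes since $\rho$ and $\rho'$ are even.
\end{proof}

\section{The a priori bound and the key lemmas}\label{s4}

Theorem \ref{mainthm} will follow from a deterministic bound for smooth solutions.

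\begin{theorem}\label{thm-apriori}
If the data are smooth, $\xi$ is $R$-admissible and $|\phi_0|\le R$, then
\[
\sup_{|t|\le T}\bigl(|\phi|+|\tilde u|+|\tilde v|\bigr)\le C(R,\kappa,T,M,m).
\]
\end{theorem}

We also need the following local theorem, which is proved in Section \ref{s8}. Given $L$, let $\psi^\hi=(u^\hi,v^\hi)$ be the solution of the linear system $\pa u=i\varphi v$, $\pb v=i\varphi u$ with free part $(f^\hi,g^\hi)=\sum_{N>L}(f_N,g_N)$. Let $\psi^\lo=\psi-\psi^\hi$.

\begin{theorem}\label{thm-local}
Let the data be as in Theorem \ref{thm-apriori}.
\begin{enumerate}
\item[(i)] There is $\tau\in(0,\frac12]$, independent of the solution, such that $|\varphi|+|\tilde u|+|\tilde v|\lesssim1$ for $|t|\le\tau$.
\end{enumerate}
Suppose now that $|\varphi|+|\tilde u|+|\tilde v|\le B$ for $-\tau\le t\le t_+$, where $B\ge1$ and $0\le t_+\le T$.
\begin{enumerate}
\item[(ii)] In this slab $\varphi$ is $\nu$-H\"older on null segments with constant $\lesssim B^2$. The integrals $\int\varphi f_N\,d\beta$ over null segments are $\lesssim B^2$. For $0<h\le1$,
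\begin{equation}\label{inc}
|\Delta_h\varphi(\alpha,\beta)|\lesssim\Bigl(1+\Bigl|\int_{-\beta}^\alpha v(\alpha',\beta)\,d\alpha'\Bigr|\Bigr)|W(h-\beta)-W(-\beta)|+B^2h^{2\nu}.
\end{equation}
\item[(iii)] On all null segments and null rectangles in $0\le t\le t_+$,
\[
\Bigl|\int\varphi f^\hi d\beta\Bigr|+\Bigl|\int v^\hi d\alpha\Bigr|+\Bigl|\iint\bigl(u\bar v-u^\lo\overline{v^\lo}\bigr)\Bigr|\lesssim L^{-\delta}B^{10}.
\]
\item[(iv)] Let two such solutions be given for $t_+=T$. Suppose that the pair $(\xi^1,\xi^2)$ is $R$-admissible and that
\[
d_0=\sup_NN^{-1}\norm{\xi^1_N-\xi^2_N}_\infty+\norm{\phi_0^1-\phi_0^2}_\infty\le1 .
\]
Then on $0\le t\le T$,
\[
\norm{\phi^1-\phi^2}_{C^\nu}+\norm{\tilde u^1-\tilde u^2}_\infty+\norm{\tilde v^1-\tilde v^2}_\infty\le C_B\,d_0^{\delta/2}.
\]
\end{enumerate}
\end{theorem}

In the proof of Theorem \ref{thm-apriori} we take $\nu=\frac25$. Let $\eps\ll\tau$ be a small parameter, to be fixed at the end, and put
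\[
\Lambda(t)=16^{(t+1)/\eps},\qquad \Omega(t,h)=\Lambda(t)h+\eps^{3/4}\bigl(\Lambda(t)h\bigr)^{1/2}.
\]
For $|t|\le\frac12$ or $0\le t\le T$ we have $\Lambda(t)\ge4^{1/\eps}$ and $\log\Lambda(t)\lesssim1/\eps$. Moreover
\begin{equation}\label{geom}
\Omega(t-\eps,h)\le\tfrac14\Omega(t,h),
\end{equation}
so a sum over times spaced by $\eps$ is comparable to its last term. We refer to this as \emph{summing geometrically}.

For $P=(\alpha_1,\beta_1)$ let $\alpha_0=\alpha_1-\eps$ and $\Box_P=[\alpha_0,\alpha_1]\times[\beta_1-\eps,\beta_1]$. For $0<h\le\eps$ let $\Box_P^h=[\alpha_0,\alpha_1]\times[\beta_1-\eps+h,\beta_1]$ and
\[
\omega_P(h)=\eps^{1/2}\norm{\Delta_h\varphi}_{L^2_\beta L^\infty_\alpha(\Box_P^h)} .
\]
Let $\omega^*_P$ be its mirror image. Our bootstrap hypothesis, for some $t_*\in[\tau,T]$, is that whenever $-\tau/2\le t_P\le t_*$ and $0<h\le\eps$,
\begin{equation}\label{H}
(|\varphi|+|\tilde u|+|\tilde v|)(P)\le\Lambda(t_P)^4,\qquad \max\bigl(\omega_P(h),\omega_P^*(h)\bigr)\le\Omega(t_P,h).
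\end{equation}

Hypothesis \eqref{H} implies the much better bound
\begin{equation}\label{supphi}
|\varphi|\lesssim\Lambda(t)\qquad(-\tau/2\le t\le t_*).
\end{equation}
To see this, let $\Lambda=\Lambda(t_P)$ and consider the side $\alpha=\alpha_1$ of $\Box_P$. The means of $\varphi$ over nested intervals of lengths $h$ and $h/2$ differ by $\lesssim(\eps h)^{-1/2}\Omega(t_P,h)$. The sum of these bounds over dyadic $h\in[\Lambda^{-30},\eps]$ is $\lesssim\Lambda+\Lambda^{1/2}\log\Lambda\lesssim\Lambda$. On smaller scales we use Theorem \ref{thm-local}(ii) with $B=\Lambda^4$. So the oscillation of $\varphi$ on this side is $\lesssim\Lambda$. Summing geometrically down to $|t|\le\tau$ gives \eqref{supphi}.

Now fix $P$ with $\tau\le t_P\le t_*$, and write
\[
\Lambda=\Lambda(t_P),\qquad K=\eps^{-1/2}\Lambda,\qquad\text{so that}\quad\Omega(t_P,h)=\Lambda h+\eps\sqrt{Kh}.
\]
Let $L$ be the least dyadic number with $L^{-\delta}\le\Lambda^{-70}$. The quantities in Theorem \ref{thm-local}(iii) are then $\lesssim\Lambda^{-30}$ for $t\le t_P$. From here to the end of Section \ref{s7}, sums run over $K<N\le L$ unless we say otherwise. For such $N$ put
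\[
\theta_N=\Omega(t_P,1/N),\qquad \sigma_N=\Lambda/N+(\eps N)^{-1/2}.
\]
Since $\theta_N\le2\eps^{1/4}(\Lambda/N)^{1/2}$ and $\log L\lesssim1/\eps$, we have
\begin{gather}
\theta_N+\sigma_N\lesssim\eps^{1/2},\qquad \theta_N(\theta_N+\sigma_N)\lesssim\Lambda/N,\label{par}\\
\sum1\lesssim\frac1\eps,\quad \sum\frac{\Lambda}{\sqrt N}\lesssim\sqrt{\eps K},\quad \sum\sigma_N\Bigl(\frac NK\Bigr)^{1/4}\lesssim\eps^{1/2},\quad \sum\theta_N\sqrt N\lesssim\sqrt K.\label{sums}
\end{gather}

The first key lemma splits $\psi^\lo$ into a part of charge $O(K)$ and fast waves moving right and left. All norms in it are taken on $\Box_P$.

\begin{lemma}[Decomposition]\label{lem-dec}
Assume \eqref{H}, with $\eps$ small. Then on $\Box_P$,
\[
\psi^\lo=(u^\circ,v^\circ)+\sum(u_N,v_N)+\sum(u_N^*,v_N^*).
\]
Each summand solves \eqref{lin} with some source, and the $E'$ norms of all these sources add up to $O(\sqrt K)$. We have $\norm{(u^\circ,v^\circ)}_E\lesssim\sqrt K$. Further, $u_N=\pb U_N$, and for both $Y=u_N$ and $Y=NU_N$,
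\begin{gather}
\norm Y_\infty\lesssim N\sigma_N,\qquad \norm Y_+\lesssim\sqrt{\eps N},\label{d1}\\
\pa Y=Y_1+Y_2,\qquad \norm{Y_1}_-\lesssim\Lambda^2/\sqrt N,\qquad \norm{Y_2}_{L^1_\alpha L^2_\beta}\lesssim\sqrt{\eps N}.\label{d2}
\end{gather}
Finally,
\begin{gather}
\norm{v_N}_-\lesssim\Lambda/\sqrt N,\label{d3}\\
i\varphi U_N=p_N+q_N,\qquad \norm{p_N}_-\lesssim\Lambda/\sqrt N,\qquad \norm{q_N}_{L^2}\lesssim\Lambda/N.\label{d4}
\end{gather}
The waves $(u_N^*,v_N^*)$, with $v_N^*=\pa V_N$, satisfy the mirror images of \eqref{d1}--\eqref{d4}.
\end{lemma}

The second key lemma controls the field generated by $\psi^\lo$.

\begin{lemma}[Source estimate]\label{lem-source}
Assume \eqref{H}, with $\eps$ small. Then for $0<h\le\eps$,
\[
\Bigl\Vert\int_{\beta-h}^\beta\int_{\alpha_0}^\alpha u^\lo\overline{v^\lo}\,d\alpha'd\beta'\Bigr\Vert_{L^2_\beta L^\infty_\alpha(\Box_P^h)}\lesssim\Omega(t_P,h).
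\]
\end{lemma}

The factor $\eps^{1/2}$ in the definition of $\omega_P$ does not appear on the left here. This is the gain that closes the bootstrap.

\section{Proof of Theorem \ref{mainthm}}\label{s5}

\subsection{Proof of Theorem \ref{thm-apriori}}
By time reversal we may consider $t\ge0$ only. For $-\tau/2\le t_P\le\tau$, Theorem \ref{thm-local}(i), \eqref{inc} and \eqref{incW} give $\omega_P(h)\lesssim h^{1/2}$, and likewise for $\omega_P^*$. So if $\eps$ is small, \eqref{H} holds in this range with both right sides halved.

The solution has bounded derivatives, so the best constant in \eqref{H} is a continuous function of $t_*$. It therefore suffices to assume \eqref{H} and to prove it with both right sides halved when $\tau\le t_P\le t_*$. The smallness required of $\eps$ will depend only on $R,\kappa,T,M,m$, and the theorem then follows from \eqref{H} with $t_*=T$. We omit the mirror images of the estimates.

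\smallskip
\emph{The bound on $\omega_P(h)$ for $h\ge\Lambda^{-30}$.} By \eqref{null},
\[
\Delta_h\varphi(\alpha,\beta)=\Delta_h\varphi(\alpha_0,\beta)+\int_{\beta-h}^\beta\int_{\alpha_0}^\alpha\bigl(2\re(u\bar v)-m^2\phi\bigr).
\]
By \eqref{H} at the point $(\alpha_0,\beta_1)$ and \eqref{geom}, the first term contributes at most $\frac14\Omega(t_P,h)$. By \eqref{supphi} the mass term is $O(\Lambda h)$. By Theorem \ref{thm-local}(iii) we may replace $\psi$ by $\psi^\lo$ at the cost of an error $O(\Lambda^{-30})=O(h)$. Lemma \ref{lem-source} now gives
\[
\omega_P(h)\le\bigl(\tfrac14+C\eps^{1/2}\bigr)\Omega(t_P,h).
\]

\emph{The bound on $\omega_P(h)$ for $h<\Lambda^{-30}$.} By Lemma \ref{lem-dec}, \eqref{sums} and Theorem \ref{thm-local}(iii), the integral of $v$ over any $\alpha$-segment in $\Box_P$ is
\[
\lesssim\eps^{1/2}\norm{v^\circ+\textstyle\sum v_N}_-+\sum\norm{V_N}_\infty+1\lesssim\sqrt{\eps K}.
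\]
Apply this also in the earlier squares and sum geometrically down to $t\le\tau$. We find that $|\int_{-\beta}^\alpha v\,d\alpha'|\lesssim\sqrt{\eps K}$ on $\Box_P$. Insert this in \eqref{inc}, where now $B^2h^{2\nu}=\Lambda^8h^{4/5}\le h^{1/2}$. By \eqref{incW},
\[
\omega_P(h)\lesssim\eps^{1/2}\sqrt{\eps K}\sqrt{\eps h}\le\eps^{1/2}\,\Omega(t_P,h).
\]

\emph{The pointwise bound.} Let $Y$ be the restriction of $\varphi$ to a $\beta$-segment in $0\le t\le t_P$, extended by zero. By \eqref{H} and \eqref{supphi}, summed geometrically,
\[
\norm{\Delta_hY}_{L^2(\R)}\lesssim\Lambda|h|^{1/2}\qquad\text{for all }h .
\]
For $N\ge2$, $f_N$ is its own convolution with $Nk(N\cdot)$, where $k$ is an even Schwartz function of integral zero. Using \eqref{A1} on the support of $\Delta_hY$, we get
\[
\Bigl|\int Yf_N\Bigr|\le\int N|k(Nh)|\Bigl|\int(\Delta_hY)f_N\,d\beta\Bigr|dh\lesssim\Lambda .
\]
The same bound is trivial for $N=1$. Summing over all $N\le L$ and using Theorem \ref{thm-local}(iii) for the rest, we obtain $|\int Yf|\lesssim\Lambda/\eps$. Lemma \ref{lem-sup} and \eqref{supphi} then give $|\varphi|+|\tilde u|+|\tilde v|\lesssim\Lambda^3/\eps$ at $P$. This is below $\frac12\Lambda^4$ for small $\eps$. \qed

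\subsection{Proof of Theorem \ref{mainthm}}
By finite speed of propagation we may change the data outside an interval $[-n+1,n-1]$, $n\in\mathbb N$. We replace $\zeta$ by the periodic extension of its restriction to $[-n,n)$, which is a periodic white noise. We cut off $\eta$ and periodize it, adding a smooth function supported near $\pm n$ so that $\phi_0$ becomes periodic. The event in the theorem is the intersection over $n$ of the events of Lemma \ref{lem-noise}.

Let $\rho,\rho'$ be two even mollifiers. By Lemma \ref{lem-noise}, the pairs formed by the data mollified with $\rho_\lambda$ and with $\rho'_{\lambda'}$ are $R$-admissible, with $R$ independent of $\lambda$ and $\lambda'$. Theorem \ref{thm-apriori} bounds all the corresponding solutions on $|t|\le T$ by one constant $B$. By \eqref{bern},
\[
N^{-1}\norm{P_N(\rho_\lambda*\xi-\xi)}_\infty\lesssim\min(1,N\lambda)N^{-1/2}(\log2N)^{1/2}\lesssim\lambda^{1/4},
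\]
and $\rho_\lambda*\phi_0\to\phi_0$ uniformly. Theorem \ref{thm-local}(iv) and time reversal now show that on $|t|\le T$, $\phi^\lambda$ converges in $C^\nu$ and $(\tilde u^\lambda,\tilde v^\lambda)$ converges uniformly. They also show that the limits do not depend on $\rho$. The free parts converge in $C(\R;C^{\nu-1})$, by \eqref{bern}.

Continuous dependence follows in the same way, on applying Lemma \ref{lem-noise} to the $\R^{12}$-valued pair $(A\zeta+\eta^1,A\zeta+\eta^2)$. The nonlinear terms converge as distributions because, by \eqref{DKG}, they equal fixed linear differential operators applied to $(\psi^\lambda,\phi^\lambda)$. \qed

\subsection{Proof of Corollary \ref{cor}}
Take $\nu>|s|$. We show in Section \ref{s8} (see \eqref{eqs} and \eqref{Nbound}) that, uniformly in $\lambda$,
\[
\pa\phi=(\phi_1+\phi_0')(x+t)+2\re\bigl(\overline{v_0(x+t)}\,Z\bigr)+w,
\]
where $Z$ is locally bounded in $C^\nu$ and $w$ is locally bounded. The mirror image holds for $\pb\phi$. Multiplication by $C^\nu$ functions is bounded on $C^s$ and on $H^s$, and $H^s\subset H^{r-1}$. Since $\tilde u$, $\tilde v$ and $\phi$ are locally bounded, this proves (a), and it proves the bound in (b) on every compact set.

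The zero solution is global, so by Theorem \ref{thm-mnt} small data give solutions of norm at most $1$ on $|t|\le T$. Apply this to the mollified data, cut off to the exterior of a large interval. By finite speed of propagation we get the bound in (b) outside a compact set. The global solution and the local solution of Theorem \ref{thm-mnt} are limits of the same smooth solutions, so they agree. Finally, the Wiener randomization of a function in $H^\sigma$ belongs almost surely to $W^{\sigma,p}$ for all $2\le p<\infty$ (see \cite{BOP}), and hence to $C^{\sigma'}$ for all $\sigma'<\sigma$. \qed

\section{Proof of Lemma \ref{lem-dec}}\label{s6}

We construct the right-moving waves. The left-moving ones are their mirror images.

\subsection{Extension of the field}
We shall use Fourier multipliers in $\beta$, so we first extend $\varphi$. Let $I_0=[\alpha_1-T',\alpha_1]$, where $T'\in[T+1,T+2]$ is a multiple of $\eps$. Tile the strip $\Sigma=I_0\times\R$ by translates of $\Box_P$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Take the function $\chi(t/\eps)\varphi$ on $\Sigma\cap\{\beta\le\beta_1\}$, extend it evenly across $\beta=\beta_1$, and multiply it by $\chi((\beta_1-\beta)/\eps)$. Call the result $\Phi$.

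Then $\Phi=\varphi$ on $\mathcal T_P$, and $|\Phi|\lesssim\Lambda(t)$. The support of $\Phi$ is compact and lies in $-\eps\le t\le t_P+\eps$. Moreover, for any $\Box_{P'}\subset\Sigma$,
\begin{equation}\label{modPhi}
\eps^{1/2}\norm{\Delta_h\Phi}_{L^2_\beta L^\infty_\alpha(\Box_{P'})}\lesssim\Omega(t_{P'},|h|)\qquad(|h|\le\eps).
\end{equation}
For $|h|\ge\eps/2$ this follows from \eqref{supphi}. For smaller $h$, the cutoffs contribute $O(\Lambda(t_{P'})|h|)$, and pairs of points on the same side of $\beta=\beta_1$ are covered by \eqref{H}. For pairs on opposite sides, both reflected points lie in $H=[\beta_1-|h|,\beta_1]$. We compare both values with the mean $\varphi_H(\alpha)$ of $\varphi$ over $H$, and use
\[
\int_H\sup_\alpha|\varphi-\varphi_H|^2d\beta\le\frac1{|h|}\iint_{H\times H}\sup_\alpha|\varphi(\alpha,\beta)-\varphi(\alpha,\beta')|^2d\beta\,d\beta'.
\]
By \eqref{H} the right side is $\lesssim\eps^{-1}\Omega(t_{P'},|h|)^2$. This proves \eqref{modPhi}.

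\subsection{The fast wave and its error}
Fix $K<N\le L$. Let $(a,b)$ solve
\[
\pa a=i\Phi b,\qquad \pb b=i\Phi a\qquad\text{in }\Sigma,
\]
with $a=f_N$ on the left edge of $\Sigma$ and $b=0$ for $\beta$ near $-\infty$. By Lemma \ref{lem-energy} and \eqref{A1}, every row satisfies
\begin{equation}\label{row}
\sum_{\Box\in\mathsf r}\norm{(a,b)}_{E(\Box)}^2\lesssim N .
\end{equation}

Let $\Pi$ be a smooth multiplier in $\beta$ whose symbol is supported at frequencies between $N/4$ and $4N$ in modulus, and equals $1$ between $N/2$ and $2N$. Let $\mathsf M$ be a smooth multiplier which equals $\pb^{-1}$ on the support of that symbol. Their kernels are $Nk_1(N\cdot)$ and $k_2(N\cdot)$, where $k_1,k_2$ are fixed Schwartz functions. Define
\[
(u_N,v_N)=\Pi(a,b),\qquad e_N=(a,b)-(u_N,v_N),\qquad U_N=\mathsf Mu_N .
\]
Then $(u_N,v_N)$ solves \eqref{lin} with potential $\Phi$ and source
\[
(F_N,G_N)=-i\int Nk_1(Nh)\,\Delta_h\Phi\cdot(b,a)(\alpha,\beta-h)\,dh .
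\]

Consider first the part $|h|>\eps$ of this integral. We have $N\ge\Lambda\ge4^{1/\eps}$, and $\Phi$ is supported in $O(\eps^{-2})$ squares. So by \eqref{row} the $E'$ norms of this part, summed over all squares, are $O(N^{-10})$. This is negligible in all the estimates below, and we omit it.

Let $I\times J\subset\Sigma$ be a rectangle with $|I|=\eps$ and $|J|\lesssim\eps$, whose top corner is at time $t'$. By H\"older's inequality, on this rectangle,
\[
\norm{Zb}_{L^1_\alpha L^2_\beta}+\norm{Za}_{L^1_\beta L^2_\alpha}\le\eps^{1/2}\norm Z_{L^2_\beta L^\infty_\alpha}\norm{(a,b)}_E
\]
for any function $Z$. Hence \eqref{modPhi} gives
\begin{equation}\label{res}
\norm{(F_N,G_N)}_{E'(I\times J)}\lesssim\Omega(t',1/N)\sup_{|h|\le\eps}\norm{(a,b)}_{E(I\times(J-h))},
\end{equation}
and the left side vanishes unless $-C\eps\le t'\le t_P+C\eps$. Use \eqref{row} within each row and sum the rows geometrically. This yields
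\begin{equation}\label{res2}
\sum_{\mathsf r}\Bigl(\sum_{\Box\in\mathsf r}\norm{(F_N,G_N)}^2_{E'(\Box)}\Bigr)^{1/2}\lesssim\theta_N\sqrt N .
\end{equation}
The error $e_N$ solves \eqref{lin} with the opposite source. Its first component vanishes on the left edge of $\Sigma$, and its second tends to zero in $L^2_\alpha$ as $\beta\to-\infty$. By Lemma \ref{lem-energy}(b),
\begin{equation}\label{err}
\norm{e_N}_{E(\Box)}\lesssim\theta_N\sqrt N\qquad\text{for every square }\Box .
\end{equation}

\subsection{The charge of the fast wave stays spread out}
Let $\ell=C_0\sigma_N^2$, where $C_0\ge1$ is a large constant to be chosen. Then $\ell\lesssim C_0\eps$ and $N\ell\ge1/\eps\gtrsim\log2N$. Define
\[
\cX=\sup_{|J|=\ell}\norm{(u_N,v_N)}_{E(I_0\times J)},\qquad \cR=\sup_{|J|=\ell}\norm{(F_N,G_N)}_{E'(I_0\times J)} .
\]
Both are finite. We claim that
\begin{equation}\label{cell}
\cX\lesssim\sigma_N\sqrt N,\qquad \cR\lesssim\Lambda/\sqrt N .
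\end{equation}

Cut $I_0$ into intervals of length $\eps$ and apply \eqref{res} to each. Write $(a,b)=(u_N,v_N)+e_N$, use \eqref{err}, and sum geometrically. We get
\begin{equation}\label{RX}
\cR\le C(C_0)\,\theta_N\bigl(\cX+\theta_N\sqrt N\bigr).
\end{equation}
Since $v_N=\mathsf M\pb v_N$, the second equation of \eqref{lin} gives
\begin{equation}\label{slave}
v_N=i\mathsf M(\Phi u_N)+\mathsf MG_N,\qquad \norm{\mathsf MG_N}_{L^\infty_\beta L^2_\alpha(\Sigma)}\le C\cR,
\end{equation}
where we used $N\ell\ge1$. The kernel of $\mathsf M$ has $L^1$ norm $O(1/N)$. So for $|J'|=\ell$,
\[
\ell^{-1/2}\norm{v_N}_{L^2(I_0\times J')}\le C\ell^{-1/2}\frac\Lambda N\cX+C\cR\le CC_0^{-1/2}\cX+C\cR,
\]
with $C$ independent of $C_0$.

Given $J$ of length $\ell$, let $J'$ be the adjacent interval of length $\ell$ below it. Choose $\beta'\in J'$ at which $\norm{v_N(\cdot,\beta')}_{L^2(I_0)}$ is at most the left side of the last display. Apply Lemma \ref{lem-energy}(a) on $I_0\times[\beta',\sup J]$. On the left edge $u_N=f_N$, to which \eqref{A1} applies. Taking the supremum over $J$, we obtain
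\[
\cX\le C\sqrt{N\ell}+CC_0^{-1/2}\cX+C\cR .
\]
We now fix $C_0$ so large that the second term can be absorbed. Then we insert \eqref{RX} and take $\eps$ small, recalling that $\theta_N\lesssim\eps^{1/2}$. This gives $\cX\lesssim(\sigma_N+\theta_N^2)\sqrt N$. By \eqref{par} and \eqref{RX}, the claim \eqref{cell} follows.

\subsection{Proof of \eqref{d1}--\eqref{d4}}
We prove \eqref{d1}--\eqref{d3} on all $\beta$-translates of $\Box_P$. The bounds for $Y=NU_N$ then follow from those for $Y=u_N$, because the kernel of $N\mathsf M$ is bounded in $L^1$.

By frequency localization, $|u_N|\lesssim\sqrt N\cX\lesssim N\sigma_N$. Covering an interval of length $\eps$ by $O(\eps/\ell)$ intervals of length $\ell$ gives $\norm{u_N}_+\lesssim\sqrt{\eps N}$. This is \eqref{d1}.

If $N\le\eps\Lambda^2$, then $\sigma_N\le2\Lambda/N$, and \eqref{d3} follows from \eqref{cell}. Otherwise $\sigma_N\le2(\eps N)^{-1/2}$, and \eqref{slave} gives
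\[
\norm{v_N}_-\lesssim\frac\Lambda N\,\eps^{1/2}\sup|u_N|+\cR\lesssim\frac\Lambda{\sqrt N}.
\]
For \eqref{d2} take $Y_1=i\Phi v_N$ and $Y_2=F_N$, and use \eqref{d3}, \eqref{res2} and \eqref{par}.

For \eqref{d4} take $p_N=v_N-\mathsf MG_N$ and $q_N=-i[\mathsf M,\Phi]u_N$. The bound on $p_N$ follows from \eqref{d3}, \eqref{slave} and \eqref{cell}. By \eqref{modPhi} and \eqref{par},
\[
\norm{q_N}_{L^2}\le\sup|u_N|\int|k_2(Nh)|\,\norm{\Delta_h\Phi}_{L^2(\Box_P)}dh\lesssim\sigma_N\theta_N\lesssim\Lambda/N .
\]

\subsection{The remainder}
In the region $t\le0$, $\beta\le\beta_1$ we have $\Phi=\chi(t/\eps)\varphi$. By Theorem \ref{thm-local}(i), (ii) and an integration by parts, $|\Phi|\lesssim1$ and $|\int\Phi f_N\,d\beta|\lesssim1$ on null segments in this region. Also
\[
a-f_N=i\int\Phi b\,d\alpha,\qquad b=i\int\Phi f_N\,d\beta+i\int\Phi(a-f_N)\,d\beta,
\]
where the integrals are over segments of length at most $\eps$. Hence $|a-f_N|+|b|\lesssim1$ on the base of $\mathcal T_P$.

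Subtract from $\psi^\lo$ all the solutions $(a,b)$, $K<N\le L$, and their mirror images. The difference solves the homogeneous system in $\mathcal T_P$, with data $\sum_{N\le K}(f_N,g_N)+O(1/\eps)$. By \eqref{A1} and Lemma \ref{lem-energy}(a), its $E(\Box_P)$ norm is $\lesssim\sqrt K$. Let $(u^\circ,v^\circ)$ be the sum of this difference, the errors $e_N$, and their mirror images. The required bounds on $(u^\circ,v^\circ)$ and on the sources follow from \eqref{res2}, \eqref{err} and the last estimate in \eqref{sums}. \qed

\section{Proof of Lemma \ref{lem-source}}\label{s7}

All norms are on $\Box_P$, where $\norm Y_{L^2}\le\eps^{1/2}\norm Y_\pm$. Let $\cD[Y]$ denote the left side in Lemma \ref{lem-source} with $Y$ as the integrand, and let
\[
\cG[Y]=\Bigl\Vert\int_{\alpha_0}^\alpha Y\,d\alpha'\Bigr\Vert_{L^2_\beta L^\infty_\alpha}.
\]
By Young's inequality,
\begin{equation}\label{DG}
\cD[Y]\le h\,\cG[Y],\qquad \cD[Y]\le h^{1/2}\norm Y_{L^1},\qquad \cD[\pb Y]\le2\cG[Y].
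\end{equation}
By Cauchy-Schwarz,
\begin{equation}\label{G1}
\cG[Y\bar Z]\le\norm Y_{L^2}\norm Z_- .
\end{equation}
If $\pa Y=Y_1+Y_2$, an integration by parts gives
\begin{equation}\label{G2}
\cG[Y\pa\bar V]\le\bigl(2\norm Y_{L^2_\beta L^\infty_\alpha}+\norm{Y_2}_{L^1_\alpha L^2_\beta}\bigr)\norm V_\infty+\norm{Y_1}_-\norm V_{L^2}.
\end{equation}
We note from the mirror image of \eqref{d1} that $\norm{V_N}_\infty\lesssim\sigma_N$ and $\norm{V_N}_{L^2}\lesssim\eps/\sqrt N$.

Introduce the partial sums
\begin{align*}
(y_N^*,z_N^*)&=(u^\circ,v^\circ)+\sum_{N'<N}(u^*_{N'},v^*_{N'}),\\
(y_N,z_N)&=(u^\circ,v^\circ)+\sum_{N'}(u^*_{N'},v^*_{N'})+\sum_{N'<N}(u_{N'},v_{N'}).
\end{align*}
Each solves \eqref{lin} with a source of $E'$ norm $O(\sqrt K)$. Let $y=u^\circ+\sum u_N^*$. Then $u^\lo\overline{v^\lo}=S_1+S_2+S_3$, where
\begin{gather*}
S_1=y\,\overline{\bigl(v^\circ+\textstyle\sum v_N\bigr)}+\sum_{N\le N'}u_N\overline{v_{N'}}+\sum_{N'\le N}u_N^*\overline{v_{N'}^*},\\
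S_2=\sum y_N^*\overline{v_N^*},\qquad S_3=\sum u_N\overline{z_N}.
\end{gather*}
We must show that each $\cD[S_j]$ is $\lesssim\Lambda h+\eps\sqrt{Kh}$.

\subsection{The term $S_1$}
By \eqref{d3} and \eqref{sums}, $\norm y_++\norm{v^\circ+\sum v_N}_-\lesssim\sqrt K$. So \eqref{G1}, \eqref{d1} and \eqref{d3} give
\[
\cG[S_1]\lesssim\eps^{1/2}K+\eps\Lambda\sum_{N\le N'}(N/N')^{1/2}\lesssim\Lambda,
\]
since there are $O(1/\eps)$ values of $N$. Thus $\cD[S_1]\lesssim\Lambda h$.

\subsection{The term $S_2$}
We have $\norm{y_N^*}_+\lesssim\sqrt K$ and $\norm{z_N^*}_-\lesssim\sqrt N$. Moreover $\pa y_N^*=Y_1+Y_2$, where $Y_1=i\varphi z_N^*$ and $\norm{Y_2}_{L^1_\alpha L^2_\beta}\lesssim\sqrt K$. Integrating $\pa|y_N^*|^2$, we find
\[
\norm{y_N^*}^2_{L^2_\beta L^\infty_\alpha}\lesssim K+\eps\Lambda\sqrt{KN}\lesssim\Lambda^2(N/K)^{1/2}.
\]
Now \eqref{G2} and \eqref{sums} give
\[
\cG[S_2]\lesssim\sum\bigl(\Lambda(N/K)^{1/4}\sigma_N+\eps\Lambda\bigr)\lesssim\Lambda .
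\]
Thus $\cD[S_2]\lesssim\Lambda h$.

\subsection{The term $S_3$}
We first show that
\begin{equation}\label{G3}
\cG[Y\overline{z_N}]\lesssim\eps\sqrt{KN}\qquad\text{for }Y=u_N\text{ and }Y=NU_N .
\end{equation}
Let $V=\sum V_{N'}$. Then $\norm{z_N-\pa V}_-\lesssim\sqrt K$, so this part of $z_N$ is handled by \eqref{G1} and \eqref{d1}. Also $\norm V_\infty\lesssim\eps^{1/2}$ and $\norm V_{L^2}\lesssim\eps/\sqrt K$. By \eqref{G2}, \eqref{d1} and \eqref{d2},
\[
\cG[Y\pa\bar V]\lesssim\eps N\sigma_N+\eps\sqrt N+\frac{\eps\Lambda^2}{\sqrt{KN}}\lesssim\eps\sqrt{KN}.
\]
This proves \eqref{G3}.

By \eqref{DG} and \eqref{G3}, the terms with $N\le1/h$ contribute
\[
\lesssim h\sum_{N\le1/h}\eps\sqrt{KN}\lesssim\eps\sqrt{Kh}.
\]
For $N>1/h$ we integrate by parts in $\beta$. We have $\pb z_N=i\varphi y_N+G$ with $\norm G_{L^1_\beta L^2_\alpha}\lesssim\sqrt K$. So by \eqref{d4},
\[
u_N\overline{z_N}=\pb\bigl(U_N\overline{z_N}\bigr)+p_N\overline{y_N}+q_N\overline{y_N}-U_N\bar G .
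\]
By \eqref{DG} and \eqref{G3}, the first term contributes $\lesssim\sum_{N>1/h}\eps\sqrt{K/N}\lesssim\eps\sqrt{Kh}$. For the other three we use $\norm{y_N}_{L^2}\lesssim\sqrt{\eps K}+\eps\sqrt N$ and \eqref{sums}:
\begin{align*}
\sum\cG[p_N\overline{y_N}]&\lesssim\sum\frac\Lambda{\sqrt N}\bigl(\sqrt{\eps K}+\eps\sqrt N\bigr)\lesssim\Lambda,\\
\sum\norm{q_N\overline{y_N}}_{L^1}&\lesssim\sum\frac\Lambda N\bigl(\sqrt{\eps K}+\eps\sqrt N\bigr)\lesssim\eps\sqrt K,\\
\sum\norm{U_N\bar G}_{L^1}&\lesssim\sum\eps^{1/2}\sigma_N\sqrt K\lesssim\eps\sqrt K .
\end{align*}
By \eqref{DG} these contribute $\lesssim\Lambda h+\eps\sqrt{Kh}$. \qed

\section{Proof of Theorem \ref{thm-local}}\label{s8}

\subsection{The basic estimate}
Let $X$ be bounded as a rough path and contain $W$ among its components. Consider a slab $t_-\le t\le t_+$, with $-1\le t_-\le0\le t_+\le T$, in which $|\varphi|+|\tilde u|+|\tilde v|\le B$. Let $\norm Y_\alpha$ be the supremum of $\norm{Y(\cdot,\beta)}_*$ over the $\alpha$-segments in the slab. Let $\norm Y_\beta$ be its mirror image, which is taken relative to the path $X(-\beta)$.

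Write $\cI Y(\alpha,\beta)=\int_{-\alpha}^\beta Y(\alpha,\beta')\,d\beta'$ and $p(\alpha)=(\phi_1+\phi_0')(2\alpha)$. By \eqref{null},
\begin{equation}\label{eqs}
\begin{gathered}
\pa\tilde u=i\varphi g+i\varphi\tilde v,\qquad \pa\varphi=p+2\re(\bar g\,\cI u)+w,\\
w=\cI\bigl(2\re(f\bar{\tilde v}+\tilde u\bar{\tilde v})-m^2\phi\bigr).
\end{gathered}
\end{equation}
The functions $g$ and $p$ are linear combinations of the components of $\dot X(\alpha)$. The function $\cI f$ is a linear combination of the components of $X(\alpha)-X(-\beta)$, so $\sup|\cI f|+\norm{\cI f}_\alpha\lesssim1$.

Since $\tilde u$ vanishes at $t=0$, multiplying it by the indicator of $t>0$ or of $t<0$ increases $\norm{\tilde u}_\alpha$ by at most a constant factor. Integrating in $\beta'$, we get $\norm{\cI\tilde u}_\alpha\lesssim\norm{\tilde u}_\alpha$. Lemma \ref{lem-sew} and \eqref{int} therefore give
\begin{align*}
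\norm{\tilde u}_\alpha&\lesssim B^2+h_*^\nu\norm\varphi_\alpha,\\
\norm\varphi_\alpha&\lesssim B+h_*^\nu\norm{\tilde u}_\alpha+h_*^{1-\nu}\sup|w|,\\
\sup|w|&\lesssim B^2+h_*^{\nu-1}B+h_*^{2\nu-1}\norm{\tilde v}_\beta .
\end{align*}
Let $\mathcal N=\norm{\tilde u}_\alpha+\norm\varphi_\alpha+\norm{\tilde v}_\beta+\norm\varphi_\beta$, which is finite by smoothness. Adding the mirror images, we get $\mathcal N\le CB^2+Ch_*^\nu\mathcal N$. We fix $h_*$ small, independently of $B$, and conclude that
\begin{equation}\label{Nbound}
\mathcal N+\sup|w|+\norm{\cI u}_\alpha\lesssim B^2 .
\end{equation}
Since $\pb\cI\tilde u=\tilde u$ is bounded, $\cI u$ is also $\nu$-H\"older in $\beta$. This is the information used in the proof of Corollary \ref{cor}.

\subsection{Proof of (i) and (ii)}
Take $X=W$ and $T=1$. Let $B(t')$ be one plus the supremum of $|\varphi|+|\tilde u|+|\tilde v|$ over $|t|\le t'$. By \eqref{Nbound}, $B(t')\le C+C(t')^\nu B(t')^2$ for $t'\le h_*$. A continuity argument gives (i).

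The H\"older bound in (ii) is contained in \eqref{Nbound}. Estimate \eqref{inc} is \eqref{rem}, applied to the mirror image of the equation for $\pa\varphi$ in \eqref{eqs}. The bound on $\int\varphi f_N\,d\beta$ follows from \eqref{int} and \eqref{Nbound} with $X=(W,W_N)$, a choice allowed by Lemma \ref{lem-area}.

\subsection{Proof of (iii)}
Take $X=(W,L^\delta W_{>L})$, as Lemma \ref{lem-area} allows. Then $f^\hi$ and $g^\hi$ are $L^{-\delta}$ times combinations of components of $\dot X$. By \eqref{int} and \eqref{Nbound}, the integrals of $\varphi f^\hi$ and $\varphi g^\hi$ over null segments are $\lesssim L^{-\delta}B^2$. Let $\tilde u^\hi=u^\hi-f^\hi$ and $\tilde v^\hi=v^\hi-g^\hi$. Lemma \ref{lem-sup}, followed by Lemma \ref{lem-sew}, gives
\[
|\tilde u^\hi|+|\tilde v^\hi|\lesssim L^{-\delta}B^4,\qquad \norm{\tilde u^\hi}_\alpha+\norm{\tilde v^\hi}_\beta\lesssim L^{-\delta}B^5 .
\]
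The bound on $\int v^\hi d\alpha$ follows. For the last bound in (iii), write
\[
u\bar v-u^\lo\overline{v^\lo}=u^\hi\bar v+u\overline{v^\hi}-u^\hi\overline{v^\hi},
\]
and split each factor into its free part and its remainder. The integral of two free parts is a product of increments of $X$. A free part times a remainder is integrated first in the variable of the free part, using \eqref{int}. A product of two remainders is estimated pointwise. Every term contains at least one factor $L^{-\delta}$, and is $\lesssim L^{-\delta}B^{10}$.

\subsection{Proof of (iv)}
We may assume $d_0>0$. Put $d=d_0^{\delta/2}$ and $Z=W^1-W^2$, and choose a dyadic $L\approx d_0^{-1/2}$. The part $Z-Z_{>L}$ has Lipschitz constant $\lesssim d_0L\lesssim d$. The part $Z_{>L}$ is controlled by Lemma \ref{lem-area}, with $L^{-\delta}\lesssim d$. For a Lipschitz path $Y$ we have $[Y,Y']+[Y',Y]\lesssim\norm{\dot Y}_\infty[Y']$. It follows that
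\[
X=(W^1,W^2,Z/d)
\]
is bounded as a rough path, and \eqref{Nbound} holds for both solutions relative to this $X$.

Let $D(t')$ be the supremum over $0\le t\le t'$ of the differences of $\varphi$, $\tilde u$ and $\tilde v$. Let $\mathcal N'(t')$ be the quantity $\mathcal N$ formed from these differences on the same slab. Subtract the two copies of \eqref{eqs}. In each resulting term exactly one factor is a difference. It is either a difference of unknowns, or a difference of data, and the latter is $d$ times a combination of components of $\dot X$. The estimates that led to \eqref{Nbound} thus give
\[
\mathcal N'(t')\le C_B\bigl(D(t')+d\bigr)+Ch_*^\nu\mathcal N'(t'),
\]
with $C$ independent of $B$. With $h_*$ fixed small, $\mathcal N'(t')\le C_B(D(t')+d)$. Hence, for $0<h\le\min(h_*,t')$,
\[
D(t')\le D(t'-h)+C_Bh^\nu\bigl(D(t')+d\bigr).
\]
Choose $h$ so that $C_Bh^\nu\le\frac12$ and iterate, starting from $D(0)\le d_0\le d$. We obtain $D(T)+\mathcal N'(T)\le C_Bd$, which proves (iv). \qed

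\end{document}
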